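\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb}
\usepackage{mathrsfs}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}

\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}

\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\newtheorem{ex}[theo]{Example}

\renewcommand{\proofname}{\normalfont\bfseries Proof}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Tr}{Tr}

\newcommand{\bbG}{\mathbb G}
\newcommand{\bbQ}{\mathbb Q}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\Pb}{\mathbf P}
\newcommand{\calB}{\mathscr B}
\newcommand{\calH}{\mathscr H}
\newcommand{\calI}{\mathscr I}
\newcommand{\calL}{\mathscr L}
\newcommand{\kb}{{\overline k}}

\title[Brauer groups of open degree four del Pezzo surfaces]{On the Brauer groups of open degree four\\ del Pezzo surfaces}
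\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the full Brauer group, modulo constants, of the complement of a geometrically irreducible hyperplane section in a degree four del Pezzo surface. Its algebraic part was classified by Jahnel and Schindler. We determine all the groups that occur over number fields. Over $\bbQ$, we give a list of $107$ groups that contains every possibility, and we realise $105$ of them. This determines the possible transcendental parts and the possible orders of Brauer classes. For each of the two remaining groups, occurrence is shown to be equivalent to a statement about traces of points on elliptic curves.
\end{abstract}

\maketitle

\section{Introduction}

A system of two non-homogeneous quadratic equations in four variables may be soluble in rational numbers and in $p$-adic integers for every $p$, and still have no integral solution. Following J.-L.\ Colliot-Th\'el\`ene and F.~Xu~\cite{CX}, one looks for an explanation in the Brauer group of the affine surface that the system defines. It is therefore natural to ask which groups may arise.

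Let $k$ be a number field. By an {\em open degree four del Pezzo surface\/} over $k$, we mean a scheme $U = X \setminus D$, where $X \subset \Pb^4_k$ is a del Pezzo surface of degree four and the {\em boundary\/} $D$ is a geometrically irreducible hyperplane section. Let $\Br_0(U)$ be the image of $\Br(k)$ in $\Br(U)$, and $\Br_1(U)$ the kernel of $\Br(U) \to \Br(U_\kb)$. We put
$$\calB(U) := \Br(U)/\Br_0(U) \quad\text{and}\quad \calB_1(U) := \Br_1(U)/\Br_0(U) \, ,$$
and abbreviate $\bbZ/n_1\bbZ \times \cdots \times \bbZ/n_r\bbZ$ to $[n_1,\ldots,n_r]$.\medskip

\noindent
{\em The algebraic part.}\smallskip

\noindent
J.~Jahnel and D.~Schindler \cite[Theorem~4.8]{JS1} showed that the possibilities for $\calB_1(U)$ are the eight groups in the list
$$\calL := \{\, 0,\ [2],\ [2,2],\ [2,2,2],\ [2,2,2,2],\ [4],\ [4,2],\ [4,2,2] \,\} \, .$$
They described the corresponding Brauer classes in~\cite{JS2}.\medskip

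\noindent
{\em The transcendental part.}\smallskip

\noindent
Suppose that $D$ is non-singular. An element of order $n$ in $\Br(U)/\Br_1(U)$ then gives a $k$-rational point of order $n$ on an elliptic curve isogenous to the Jacobian $J(D)$ \cite[Corollary~4.10 and Remark~4.11.iii)]{JS1}. Which of the Galois invariant classes on $U_\kb$ descend to $U$ is left open in that article. M.~Bright and J.~Lyczak~\cite{BL}, using methods of J.-L.\ Colliot-Th\'el\`ene and O.~Wittenberg~\cite{CW}, proved that $\#\calB(U) < 2^{14} N^2$, where $N$ bounds the orders of torsion points on elliptic curves over fields of degree $240[k:\bbQ]$. For affine cubic surfaces with singular boundary, there are recent results of A.~Alfaraj~\cite{Al} and of Z.~Tian and D.~Wei~\cite{TW}.\medskip

\noindent
{\em Our results.}\smallskip

\noindent
We extend the classification from $\calB_1(U)$ to $\calB(U)$. The main task is to decide which extensions of a transcendental part by an algebraic part exist.

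\begin{theo}
\label{main1}
Let\/ $k$ be a number field.\smallskip

\noindent
{\rm a)} Let\/ $U$ be an open degree four del Pezzo surface over\/ $k$. If\/ $D$ is non-singular then\/ $\calB(U)/\calB_1(U)$ embeds into\/ $E(k)$, for an elliptic curve\/ $E$ that is\/ $k$-isogenous to\/ $J(D)$. Otherwise, it is finite cyclic.\smallskip

\noindent
{\rm b)} Conversely, let\/ $B_1 \subseteq B$ be finite abelian groups such that\/ $B_1 \in \calL$ and\/ $B/B_1$ embeds into\/ $E(k)$, for an elliptic curve\/ $E$ over\/ $k$. Assume that one of the following holds.
\begin{itemize}
\item[\rm i)] $2B_1 = 0$.
\item[\rm ii)] $j(E) \neq 0, 1728$, the group\/ $B_1$ is\/ $[4]$ or\/ $[4,2]$, and\/ $B_1 \cap 2B$ has no element of order four.
\item[\rm iii)] $j(E) \neq 0, 1728$ and\/ $B_1$ is a direct summand of\/ $B$.
\end{itemize}
Then there are an open degree four del Pezzo surface\/ $U$ over\/ $k$ with non-singular boundary and an isomorphism\/ $\calB(U) \cong B$ that maps\/ $\calB_1(U)$ onto\/ $B_1$.\smallskip

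\noindent
{\rm c)} The groups that occur as\/ $\calB(U)$ over some number field are exactly the groups\/ $B_1 \times [m,n]$, for\/ $B_1 \in \calL$ and\/ $m,n \geq 1$.
\end{theo}

Over $\bbQ$, we also construct extensions that are not covered by part~b).

\begin{theo}
\label{main2}
{\rm a)} For every open degree four del Pezzo surface\/ $U$ over\/ $\bbQ$, the group\/ $\calB(U)$ is isomorphic to a subgroup of one of the following\/ $25$ groups.
$$\begin{array}{c|l}
\text{\rm order} & \\ \hline
256 & [32,4,2],\ [32,2,2,2],\ [16,8,2],\ [16,4,4],\ [16,4,2,2],\\
    & [16,2,2,2,2],\ [8,8,2,2],\ [8,4,4,2],\ [8,4,2,2,2],\ [8,2,2,2,2,2] \\
192 & [48,2,2],\ [24,4,2],\ [24,2,2,2],\ [12,4,4],\ [12,4,2,2],\\
    & [12,2,2,2,2],\ [6,2,2,2,2,2] \\
160 & [40,2,2],\ [20,4,2],\ [20,2,2,2],\ [10,2,2,2,2] \\
144 & [36,2,2],\ [18,2,2,2] \\
112 & [28,2,2],\ [14,2,2,2]
\end{array}$$
{\rm b)} Up to isomorphism, there are\/ $107$ such subgroups. With the possible exception of\/ $[32,4,2]$ and\/ $[16,8,2]$, each of them occurs for a surface over\/ $\bbQ$ with non-singular boundary.
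\end{theo}

We have not been able to decide whether these two groups occur over $\bbQ$. Proposition~\ref{last} gives a necessary and sufficient condition for each. The next statements do not depend on the answer.

\begin{coro}
\label{maincor}
Consider the open degree four del Pezzo surfaces\/ $U$ over\/ $\bbQ$.\smallskip

\noindent
{\rm i)} The orders of the elements of the groups\/ $\calB(U)$ are exactly the divisors of\/ $28$, $32$, $36$, $40$, and\/ $48$.\smallskip

\noindent
{\rm ii)} The groups\/ $\Br(U)/\Br_1(U)$ are exactly the\/ $15$ torsion groups of elliptic curves over\/ $\bbQ$. Each of them occurs together with each of the eight algebraic parts.
\end{coro}

In Sections~\ref{sec_dP} and~\ref{sec_Br}, we describe both $U$ and $\calB(U)$ in terms of the period homomorphism from the lattice $D_5$ to $J(D)$. The geometric ideas used there are classical. They go back to E.~Looijenga~\cite{Lo} and J.-Y.~M\'erindol~\cite{Mer}, and to the theory of $1$-motives \cite{De,Ca}. Tian and Wei~\cite{TW} use a period homomorphism with values in $\bbG_m$ to compute the Brauer groups of generalised Markoff surfaces.

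Section~\ref{sec_con} constructs surfaces with a prescribed Brauer group by means of Hilbert's irreducibility theorem. When there is an algebraic class of order four, a Diophantine problem intervenes. One has to write a torsion point as the trace of a point over a cyclic quartic field. This is explained in Section~\ref{sec_four}, and Section~\ref{sec_ex} gives explicit solutions over $\bbQ$. The proofs are completed in Section~\ref{sec_list}.

\section{Del Pezzo surfaces of degree four and their periods}
\label{sec_dP}

Throughout, $k$ is a number field and $G := \Gal(\kb/k)$.

Let $\Lambda$ be the lattice with orthogonal basis $h, \varepsilon_1, \ldots, \varepsilon_5$, where $h^2 = 1$ and $\varepsilon_i^2 = -1$. Put $\kappa := 3h - \sum_i \varepsilon_i$ and $L := \kappa^\perp$. A {\em marking\/} of a degree four del Pezzo surface $X$ is an isometry $\Lambda \to \Pic(X_\kb)$ sending $\kappa$ to the anticanonical class. After changing the sign of the form, one has
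$$\textstyle L = \{\, \sum_{i=1}^5 x_ie_i \in \bbZ^5 \mid \sum_i x_i \text{ is even} \,\} \, ,$$
with the standard scalar product $(.\,,.)$. The {\em roots\/} are the vectors $\pm e_i \pm e_j$, for $i \neq j$. The group $W$ of isometries of $\Lambda$ that fix $\kappa$ acts on $L$ as the group of signed permutations with an even number of sign changes, cf.~\cite[Facts~3.1]{JS1}.

Given a marking, $G$ acts on $L$ via $W$. If $D$ is non-singular then restriction of line bundles defines a $G$-equivariant homomorphism
$$\varphi\colon L \longrightarrow J(D)(\kb) \, ,$$
the {\em period homomorphism}. We need the Torelli theorem for such pairs (cf.~\cite{Lo,Mer}) in the following form over $k$.

\begin{prop}
\label{torelli}
Let\/ $J$ be an elliptic curve over\/ $k$, $\rho\colon G \to W$ a continuous homomorphism, and\/ $\varphi\colon L \to J(\kb)$ an equivariant homomorphism that vanishes on no root. Then there is a marked open degree four del Pezzo surface over\/ $k$ with non-singular boundary, such that\/ $J(D) = J$, the Galois action is\/ $\rho$, and the period homomorphism is\/ $\varphi$.
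\end{prop}

\begin{proof}
We first work over $\kb$. As $\Lambda = L \oplus \bbZ\varepsilon_1$, the map $\varphi$ extends to a homomorphism $\widetilde\varphi\colon \Lambda \to \Pic(J_\kb)$ such that $\deg \widetilde\varphi(x) = x \cdot \kappa$. The extension is unique up to a translation of $J$. Embed $J$ into $\Pb^2$ by $\widetilde\varphi(h)$, and consider the five points on $J$ that have the classes $\widetilde\varphi(\varepsilon_i)$. They are distinct and no three are collinear, since $\varepsilon_i - \varepsilon_j$ and $h - \varepsilon_i - \varepsilon_j - \varepsilon_l$ are roots. Blowing them up yields a triple $(X,\iota,\mu)$, consisting of a degree four del Pezzo surface, an embedding $\iota$ of $J$ as an anticanonical curve, and a marking $\mu$ such that $\iota^* \circ \mu|_L = \varphi$.

Every such triple arises in this way, as one sees by contracting the five lines of classes $\mu(\varepsilon_i)$. Hence, between any two such triples, there is an isomorphism that respects the markings and induces a translation on $J$. It is unique, because an automorphism of $\Pb^2$ fixing five points in general position is the identity.

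For $\tau \in G$, the conjugate triple $(X^\tau, \iota^\tau, \mu^\tau \circ \rho(\tau)^{-1})$ again has period homomorphism $\varphi$. The resulting isomorphisms $X^\tau \to X$ satisfy the cocycle condition, by uniqueness. The descent is effective, as the anticanonical sheaf is ample. The curve $\iota(J)$ descends to a torsor $D$ under $J$, and the assertion follows.
\end{proof}

\section{The Brauer group}
\label{sec_Br}

We write $C^\vee$ for the Pontryagin dual of an abelian group $C$, and $M_G = M/I_GM$ for the coinvariants of a $G$-module $M$. For a profinite module, we divide by the closure of $I_GM$.

Let $U = X \setminus D$ be a marked open degree four del Pezzo surface over $k$. Put
$$T := \varprojlim H^1(D_\kb, \mu_n) \quad\text{and}\quad \widehat{M} := \varprojlim H^2_c(U_\kb, \mu_n) \, .$$
Then $T$ is the full Tate module of $\Pic^0(D)$, which is an elliptic curve, a one-dimensional torus, or $\bbG_a$. The group $T/I_GT$ is finite. Indeed, at a place $v$ of good reduction, the determinant of $1 - \mathrm{Frob}_v$ on the $\ell$-adic component of $T$ is the same non-zero integer for all $\ell$ prime to $v$. It suffices to apply this to two places of different residue characteristics.

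\begin{theo}
\label{coinv}
There are an exact sequence\/ $0 \to T \to \widehat{M} \to L \otimes \widehat\bbZ \to 0$ and an isomorphism of finite groups
$$\calB(U) \cong \big( (\widehat{M}_G)_{\rm tors} \big)^\vee .$$
Under the latter, $\calB_1(U)$ corresponds to the annihilator of the image\/ $A$ of\/ $T$ in\/ $\widehat{M}_G$. In particular, $\calB(U)/\calB_1(U) \cong A^\vee$.
\end{theo}

\begin{proof}
The odd cohomology of $X_\kb$ vanishes. Hence, there is an exact sequence
$$0 \to H^1(D_\kb,\mu_n) \to H^2_c(U_\kb,\mu_n) \to \Lambda/n\Lambda \stackrel{\cdot\kappa}{\longrightarrow} \bbZ/n\bbZ \to H^3_c(U_\kb,\mu_n) \to 0 \, .$$
As $\varepsilon_1 \cdot \kappa = 1$, we obtain the first assertion and $H^3_c(U_\kb,\mu_n) = 0$. Poincar\'e duality now gives
$$H^1(U_\kb, \bbQ/\bbZ(1)) = 0 \quad\text{and}\quad H^2(U_\kb, \bbQ/\bbZ(1)) = \widehat{M}^\vee .$$
The subgroup $\Pic(U_\kb) \otimes \bbQ/\bbZ$ of $\widehat{M}^\vee$ is the image of $H^2(X_\kb,\bbQ/\bbZ(1))$, and thus the annihilator of $T$. Therefore $\Br(U_\kb) = T^\vee$, as in \cite[Theorem~4.9]{JS1}. Since $T_G$ and $\calB_1(U)$ are finite, so is $\calB(U)$.

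One has $H^2(k,\bbQ/\bbZ(1)) = \Br(k)$ and $H^3(k,\bbQ/\bbZ(1)) = H^3(k,\bbG_m) = 0$ \cite[Section~11.4]{Ta}. Thus, the Hochschild-Serre spectral sequence yields an exact sequence
$$\Br(k) \longrightarrow H^2(U,\bbQ/\bbZ(1)) \longrightarrow (\widehat{M}_G)^\vee \longrightarrow 0 \, .$$
By the Kummer sequence, $\calB(U)$ is the quotient of $(\widehat{M}_G)^\vee$ by the image of $\Pic(U) \otimes \bbQ/\bbZ$. This image is divisible and of finite index, so it is the maximal divisible subgroup. Finally, $\widehat{M}_G$ is an extension of $L_G \otimes \widehat\bbZ$ by the finite group $A$, hence the product of a finite group and a power of $\widehat\bbZ$. This gives the isomorphism. The map to $\Br(U_\kb)$ is the restriction of characters to $T$, which proves the remaining assertions.
\end{proof}

\begin{coro}
\label{trans}
Theorem~\ref{main1}.a) holds. For\/ $k = \bbQ$ and singular\/ $D$, the order of\/ $\calB(U)/\calB_1(U)$ divides\/ $4$ or\/ $6$.
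\end{coro}

\begin{proof}
The group $A$ is a finite quotient of $T$, on which $G$ acts trivially. Let $D$ be non-singular. The kernel of $T \to A$ is open and $G$-stable. It is therefore of the form $\pi(TE)$, for a $k$-isogeny $\pi\colon E \to J(D)$ and $TE$ the Tate module of $E$. Then $\ker\pi \cong A$ as a $G$-module, so that $A$ embeds into $E(k)$.

If $D$ is singular then $T = 0$, or $T$ is the twist of $\widehat\bbZ(1)$ by a character of order at most two. Hence $A \cong \bbZ/n\bbZ$, and the cyclotomic character modulo $n$ takes only the values $\pm1$. For $k = \bbQ$, this forces $n \in \{1,2,3,4,6\}$.
\end{proof}

For non-singular $D$, the module $\widehat{M}$ is the Tate module of the $1$-motive defined by $\varphi$, cf.~\cite{De,Ca}. Explicitly, put
$$M := \{\, (x,(P_n)_{n \geq 1}) \mid x \in L,\ P_n \in J(D)(\kb),\ P_1 = \varphi(x),\ mP_{mn} = P_n \,\} \, .$$
This $G$-module is an extension of $L$ by $T$.

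\begin{lem}
\label{motive}
If\/ $D$ is non-singular then Theorem~\ref{coinv} remains true with\/ $M_G$ in place of\/ $\widehat{M}_G$.
\end{lem}

\begin{proof}
The group $H^2_c(U_\kb,\mu_n)$ classifies $\mu_n$-gerbes on $X_\kb$ together with a trivialisation over $D_\kb$. Send $(x,(P_n)_n)$ to the gerbe of $n$-th roots of the line bundle $x$, trivialised by the root $P_n$ of $x|_D$. The class does not depend on the choice of an isomorphism $P_n^{\otimes n} \cong x|_D$, as $\kb{}^*$ is divisible. We obtain equivariant homomorphisms $M/nM \to H^2_c(U_\kb,\mu_n)$, compatible for varying $n$. Up to sign, they induce the identity on $J(D)[n]$ and on $L/nL$, so they are bijective. Hence, $\widehat{M}_G$ is the profinite completion of the finitely generated group $M_G$, and both have the same torsion subgroup.
\end{proof}

\section{Surfaces with a prescribed Brauer group}
\label{sec_con}

In this section and the next, $E$ is an elliptic curve over $k$ and $A \subset E(k)$ a finite subgroup. We let $\calI(E)$ be the set of isomorphism classes of $k$-isogenies $\lambda\colon E_1 \to E$ of prime degree, the kernel of which consists of $k$-rational points. It is finite, since $(TE)_G$ is. We call $A$ {\em maximal\/} if no elliptic curve over $k$ has a finite group of $k$-rational points whose order is a proper multiple of $\#A$.

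\begin{defi}
i) A finite abelian group $C \supseteq A$ is {\em realisable\/} if there are an open degree four del Pezzo surface $U$ over $k$ with non-singular boundary and an isomorphism $\calB(U) \cong C^\vee$ that maps $\calB_1(U)$ onto the annihilator of $A$.\smallskip

\noindent
ii) An {\em extended lattice\/} is an exact sequence $0 \to A \to N \to L \to 0$ of discrete $G$-modules, where $G$ acts trivially on $A$ and via $W$ on $L$.\smallskip

\noindent
iii) For such an $N$, let $\calH$ be the variety of all homomorphisms $\psi\colon N \to E(\kb)$ that are the identity on $A$. It is a form of $E^5$ over $k$, an element $\tau \in G$ acting by $\psi \mapsto \tau\psi\tau^{-1}$. A point $\psi$ is {\em regular\/} if the induced map $L \to E(\kb)/A$ vanishes on no root.
\end{defi}

\begin{prop}
\label{real}
Let\/ $N$ be an extended lattice such that\/ $A \to N_G$ is injective, and let\/ $\psi \in \calH(k)$ be regular. Assume that
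\begin{itemize}
\item[$\bullet$] $A$ is maximal, or that
\item[$\bullet$] there is some\/ $n \in N$ whose stabiliser in\/ $G$ acts nontrivially on\/ $\lambda^{-1}(\psi(n))$, for every\/ $\lambda \in \calI(E)$.
\end{itemize}
Then\/ $(N_G)_{\rm tors}$ is realisable.
\end{prop}

\begin{proof}
Let $\pi\colon E \to J := E/A$ be the projection and $\varphi\colon L \to J(\kb)$ the map induced by $\psi$. Proposition~\ref{torelli} provides a surface $U$, and we let $M$ be as above. Define an equivariant homomorphism
$$\pi_M\colon M \longrightarrow E(\kb) \, , \quad (x,(P_i)_i) \mapsto m\widetilde{P}_m \, ,$$
where $m$ is a multiple of $\deg\pi$ and $\widetilde{P}_m \in \pi^{-1}(P_m)$. It is independent of these choices and lifts $\varphi$. It maps $T$ onto $A$ with kernel $T' := \pi(TE)$. Thus, $M/T'$ is the fibre product of $L$ and $E(\kb)$ over $J(\kb)$. The same is true of $N$, via $\psi$. Hence $M/T' \cong N$. By Theorem~\ref{coinv} and Lemma~\ref{motive}, it suffices to show that $T' \subseteq I_GM$.

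Suppose the contrary. Then the order of the image of $T$ in $M_G$ is a proper multiple of $\#A$. By Corollary~\ref{trans}, $A$ is not maximal.

Next, choose a subgroup $T_1 \subset T'$ of prime index that contains $T' \cap I_GM$. It is $G$-stable, and $G$ acts trivially on $T'/T_1$. So $T_1 = \pi\lambda(TE_1)$, for some $\lambda \in \calI(E)$. The map $(\pi\lambda)_M\colon M \to E_1(\kb)$ lifts $\pi_M$ and vanishes on $T_1$. Let $\widetilde{n} \in M$ be a lift of any $n \in N$. If $\tau \in G$ fixes $n$ then $\tau\widetilde{n} - \widetilde{n} \in T' \cap I_GM \subseteq T_1$. Thus, $\tau$ fixes the point $(\pi\lambda)_M(\widetilde{n})$ of $\lambda^{-1}(\psi(n))$, and hence every point of this fibre. So the second assumption fails, too.
\end{proof}

\begin{prop}
\label{hilb}
Let\/ $N$ be an extended lattice and\/ $\Delta$ a finite group of automorphisms of the group\/ $N$ that is normalised by\/ $G$, acts trivially on\/ $A$, and acts via\/ $W$ on\/ $L$. Let\/ $Y \subseteq \calH$ be a geometrically integral, $\Delta$-stable\/ $k$-subvariety such that
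\begin{itemize}
\item[$\bullet$] $\Delta$ acts faithfully on\/ $Y$ and\/ $Y/\Delta$ is\/ $k$-rational,
\item[$\bullet$] a general point of\/ $Y$ is regular, and
\item[$\bullet$] for some\/ $n \in N$, the evaluation map\/ $Y_\kb \to E_\kb$, $\psi \mapsto \psi(n)$, is smooth and surjective with connected fibres.
\end{itemize}
If\/ $A$ injects into\/ $(N_\Delta)_G$ then the torsion subgroup of\/ $(N_\Delta)_G$ is realisable.
\end{prop}

\begin{proof}
Let $K$ be the splitting field of $N$. For $\lambda \in \calI(E)$, the pull-back $Y_\lambda \to Y_K$ of $\lambda$ under the evaluation map is integral. By Hilbert's irreducibility theorem, there is a $k$-rational point of $Y/\Delta$, over which $Y_K$ and all the $Y_\lambda$ are \'etale with integral fibres. We may assume that it is the image of a regular point $\psi \in Y(\kb)$.

For every $\tau \in G$, there is a unique $w_\tau \in \Delta$ such that $\tau\psi\tau^{-1} = \psi w_\tau$. Uniqueness shows that $\tau \mapsto w_\tau\tau$ is a new action of $G$ on $N$. With respect to this action, $\psi$ is equivariant. As the fibre of $Y_K$ is integral, $\Gal(\kb/K)$ maps onto $\Delta$. So the new coinvariants are $(N_\Delta)_G$. Finally, $\Gal(\kb/K(\psi))$ acts trivially on $N$ and transitively on each $\lambda^{-1}(\psi(n))$. Proposition~\ref{real} applies.
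\end{proof}

For $b \in E(k)$, the quotient of $E$ by the involution $\iota_b\colon P \mapsto b-P$ is the linear system $|(O)+(b)| \cong \Pb^1_k$.

\begin{theo}
\label{elem}
Every\/ $C \supseteq A$ such that\/ $C/A \cong (\bbZ/2\bbZ)^m$, for some\/ $m \leq 4$, is realisable.
\end{theo}

\begin{proof}
We apply Proposition~\ref{hilb}, with $G$ acting trivially on $N$.

For $m = 0$, take $N := A \oplus L$ and let $\Delta := S_5$ permute the coordinates. Then $N_\Delta = A \oplus \bbZ$. Let $Y$ consist of the maps $\sum_i x_ie_i \mapsto \sum_i x_iP_i$, where $P_1 + \cdots + P_5 = 0$. Then $Y/\Delta = |5(O)| \cong \Pb^4_k$. Every root has a non-constant image on $Y$, and one may take $n = e_1 - e_2$.

For $m \geq 1$, write $C = \langle A, p_1, \ldots, p_m \mid 2p_i = b_i \rangle$ with $b_i \in A$, and put $b_i := b_m$ for $m < i \leq 4$. Let
$$N := A \oplus \bbZ q \oplus \bbZ p_1 \oplus \cdots \oplus \bbZ p_4 \, ,$$
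where $q$ maps to $2e_5 \in L$ and $p_i$ to $e_i + e_5$. The formulas
$$s_i(q) = -q \, , \quad s_i(p_i) = b_i - p_i \, , \quad s_i(p_j) = p_j - q \quad (j \neq i)$$
define commuting involutions $s_1, \ldots, s_4$ of $N$. On $L$, the map $s_i$ changes the signs of $e_i$ and $e_5$. Let $\Delta$ be generated by the $s_i$ and the permutations of $p_m, \ldots, p_4$. Then $N_\Delta = C$.

Put $Y := \{ \psi \mid \psi(q) = 0 \} \cong E^4$. Here, $s_i$ acts by $\iota_{b_i}$ on the $i$-th factor and trivially on the others. Hence $Y/\Delta \cong (\Pb^1_k)^{m-1} \times \Pb_k^{5-m}$. Again, every root has a non-constant image on $Y$, and one may take $n = p_1$.
\end{proof}

\section{Algebraic classes of order four}
\label{sec_four}

\subsubsection*{Reduction to a trace problem.}\leavevmode\smallskip

\noindent
Let $\sigma \in W$ be the element of order four given by $e_1 \mapsto e_2 \mapsto -e_1$ and $e_i \mapsto -e_i$, for $i = 3,4,5$. For $a, b_1, b_2 \in A$, put
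$$N(a,b_1,b_2) := \langle A, r_1, r_2, r_3, r_4, q_1, q_2 \mid r_1 + r_2 + r_3 + r_4 = a \rangle \, .$$
This is an extension of $L$ by $A$, the six new generators being mapped to
$$e_1 - e_5 \, , \quad e_2 + e_5 \, , \quad -e_1 - e_5 \, , \quad -e_2 + e_5 \, , \quad e_3 - e_5 \, , \quad e_4 - e_5 \, .$$
We lift $\sigma$ by $\sigma r_j := r_{j+1}$, with indices modulo four, and $\sigma q_i := b_i - q_i$. The coinvariants are
$$C(a,b_1,b_2) := \langle A, r, q_1, q_2 \mid 4r = a,\ 2q_1 = b_1,\ 2q_2 = b_2 \rangle \, .$$
Similarly, put $C(a,b) := \langle A, r, q \mid 4r = a,\ 2q = b \rangle$ and $C(a) := \langle A, r \mid 4r = a \rangle$. Every extension of $[4,2,2]$, $[4,2]$, or $[4]$ by $A$ is of one of these forms. Only the classes of $a$ modulo $4A$ and of $b, b_1, b_2$ modulo $2A$ matter.

For a cyclic quartic extension $K/k$, we write $F$ for the quadratic subfield and identify a generator of $\Gal(K/k)$ with $\sigma$.

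\begin{defi}
A {\em trace datum\/} for $a \in A$ consists of a cyclic quartic extension $K/k$, a point $R \in E(K) \setminus E(F)$ such that $\Tr_{K/k} R = a$, and a point $Z \in E(F)$ of infinite order such that $\sigma Z = -Z$.
\end{defi}

\begin{theo}
\label{four}
Let\/ $(K,R,Z)$ be a trace datum for\/ $a \in A$.\smallskip

\noindent
{\rm i)} Then\/ $C(a)$ is realisable, and so is\/ $C(a,b)$ for every\/ $b \in A$.\smallskip

\noindent
{\rm ii)} Let\/ $b_1, b_2 \in A$ be the traces of points\/ $Q_1, Q_2 \in E(F)$, where\/ $Q_1 \notin A$. Assume that\/ $A$ is maximal, or that\/ $Q_1 \notin \lambda(E_1(F))$ for every\/ $\lambda \in \calI(E)$. Then\/ $C(a,b_1,b_2)$ is realisable.
\end{theo}

\begin{proof}
We let $G$ act on $N(a,b_1,b_2)$ via $\Gal(K/k)$. Put $R_j := \sigma^{j-1}R$ and $Q := R_1 + R_3 \in E(F)$. Replacing $R$ by $R + mZ$ gives another trace datum, and changes $Q$ into $Q + 2mZ$.

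Suppose that $\psi(r_j) = R_j$ and $\psi(q_i) \in E(F)$, for all $i$ and $j$. We claim that no root involving $e_1$ or $e_2$ is mapped into $A$. Up to sign and modulo $A$, a root $\pm e_1 \pm e_2$ is mapped to some $R_j + R_{j+1}$. This point is not fixed by $\sigma$, as $R_j \neq R_{j+2}$. Every other such root is mapped to the sum of some $R_j$ and a point of $E(F)$. The claim follows.\smallskip

\noindent
ii) Define $\psi \in \calH(k)$ by $\psi(r_j) := R_j$ and $\psi(q_i) := Q_i$. Up to sign and modulo $A$, the images of the remaining roots are
$$Q_1 \, , \quad Q_2 \, , \quad Q_1 - Q_2 \, , \quad Q_1 - Q \, , \quad Q_2 - Q \, , \quad Q_1 + Q_2 - Q \, .$$
After adding suitable multiples of $Z$ to $R$ and to $Q_2$, none of them lies in $A$. Now apply Proposition~\ref{real} with $n = q_1$, the stabiliser of which is $\Gal(\kb/F)$.\smallskip

\noindent
i) For $C(a,b)$, we may assume that $Q \notin A$. Take $N := N(a,b,b)$, and let $\Delta$ be the group of order two that interchanges $q_1$ and $q_2$ and fixes the $r_j$. It commutes with $\sigma$, and $(N_\Delta)_G = C(a,b)$. Let $Y$ consist of the maps
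$$\psi_P\colon\quad r_j \mapsto R_j \, , \quad q_1 \mapsto P \, , \quad q_2 \mapsto b - P \qquad (P \in E(\kb)) \, .$$
An element $\tau \in G$ sends $\psi_P$ to $\psi_{\tau P}$ or $\psi_{b - \tau P}$, and $\Delta$ acts by $\iota_b$. So $Y$ is defined over $k$ and $Y/\Delta \cong \Pb^1_k$. The roots with constant image on $Y$ are those orthogonal to $e_3 - e_4$. The claim above covers them all, except for $\pm(e_3 + e_4)$, which is mapped to $\pm(b-Q) \notin A$. Apply Proposition~\ref{hilb} with $n = q_1$.

For $C(a)$, take $N := N(a,0,0)$. Let $\Delta \cong S_3$ be generated by the two reflections $n \mapsto n - (n,q_i)q_i$, the scalar product being pulled back from $L$. It commutes with $\sigma$ and permutes $e_3$, $e_4$, $e_5$. As $(r_1,q_i) = 1$, one has $(N_\Delta)_G = C(a)$. The point $\psi_0 \in \calH(k)$, given by $r_j \mapsto R_j$ and $q_i \mapsto 0$, is fixed by $\Delta$. Let $Y$ consist of the maps
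$$n \mapsto \psi_0(n) + (n,e_3)P_3 + (n,e_4)P_4 + (n,e_5)P_5 \qquad (P_3 + P_4 + P_5 = 0) \, .$$
Then $Y$ is defined over $k$, and $Y/\Delta$ is a form of $|3(O)| \cong \Pb^2$. It has a $k$-rational point, so it is $\Pb^2_k$. The only roots with constant image are $\pm e_1 \pm e_2$. Again, Proposition~\ref{hilb} applies with $n = q_1$.
\end{proof}

\subsubsection*{Existence of trace data.}\leavevmode\smallskip

\noindent
Let $F = k(\sqrt{d})$ be a quadratic extension. Recall that $F(\sqrt\xi)$ is cyclic of degree four over $k$ whenever the norm of $\xi \in F$ lies in $d\,k^{*2}$.

The next lemma is a twisted form of a substitution due to J.-F.~Mestre~\cite{Mes} and to M.~Kuwata and L.~Wang~\cite{KW}. For points over cyclic quartic fields, see also N.~Kashyap~\cite{Kas}.

\begin{lem}
\label{mestre}
Suppose that\/ $j(E) \neq 0, 1728$, and let\/ $d \in k$ be a non-square that is a sum of two squares. Then there are a cyclic quartic extension\/ $K \supset F = k(\sqrt{d})$ and a point\/ $R_0 \in E(K) \setminus E(F)$ such that\/ $\sigma^2R_0 = -R_0$.
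\end{lem}

\begin{proof}
Write $E$ as $y^2 = f(x) = x^3 + \alpha x + \beta$, with $\alpha\beta \neq 0$. If $d = u^2 + v^2$ then $d + u\sqrt{d}$ has norm $dv^2$. The set $(d + u\sqrt{d})F^{*2}$ meets infinitely many classes modulo $k^*$. Choose $\xi$ in it such that $k\xi$ contains neither $\sqrt{d}$ nor a zero of $f$. The norms of $\xi$ and $\xi^3$ are non-squares, so these elements do not lie in $k$. Moreover, $\xi^2 \notin k$.

We may therefore write $\beta = -\alpha t\xi + c\xi^3$, with $c \in k$ and $t \in k^*$. Then $f(t\xi) = (t^3 + c)\xi^3$ is non-zero and has its norm in $d\,k^{*2}$. Take $K := F(\sqrt{f(t\xi)})$ and $R_0 := (t\xi, \sqrt{f(t\xi)})$.
\end{proof}

\begin{lem}
\label{chat}
For every\/ $b \in A$, there are a non-square\/ $d \in k$ that is a sum of two squares and a point\/ $Q$ of infinite order over\/ $F = k(\sqrt{d})$, such that\/ $\Tr_{F/k} Q = b$ and\/ $Q \notin \lambda(E_1(F))$ for every\/ $\lambda \in \calI(E)$.
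\end{lem}

\begin{proof}
Write the double cover $E \to E/\iota_b = \Pb^1$ as $y^2 = g(s)$, with $O$ lying over $s = \infty$. We may take $g$ monic and separable, of degree three or four. The Ch\^atelet surface $V$ given by $u^2 + v^2 = g(s)$ has a $k$-rational point over $s = \infty$.

If $-1$ is a square in $k$ then $V$ is $k$-rational. In general, $V(k)$ is dense in the Brauer-Manin set~\cite{CSS}, and $\Br(V)/\Br(k)$ is finite. So $V$ satisfies weak approximation off a finite set of places. This implies that $V(k)$ is not thin \cite[Theorem~3.5.7]{Se}.

The projection $V \to \Pb^1$ has a geometrically integral generic fibre. Hence, the covers $E \to \Pb^1$ and $E_1 \to E \to \Pb^1$ remain integral over the function field of $V$. Thus, there are infinitely many $s \in k$ such that $d := g(s)$ is a sum of two squares and all these covers have integral fibres over $s$. Put $Q := (s,\sqrt{d})$. It only remains to avoid the finitely many torsion points of degree two over $k$.
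\end{proof}

\begin{coro}
\label{general}
If\/ $j(E) \neq 0, 1728$ then\/ $C(a)$, $C(a,b)$, and\/ $C(0,b,0)$ are realisable, for all\/ $a \in 2A$ and\/ $b \in A$.
\end{coro}

\begin{proof}
Write $a = 2a'$. Choose $d$ and $Q$ for $a'$ by Lemma~\ref{chat}, and then $K$ and $R_0$ by Lemma~\ref{mestre}. Then $(K, R_0 + Q, Q - \sigma Q)$ is a trace datum for $a$, and Theorem~\ref{four}.i) applies.

For the last group, choose $Q$ of trace $b$ instead. Then $(K, R_0, Q - \sigma Q)$ is a trace datum for $0$. Apply Theorem~\ref{four}.ii) with $Q_1 = Q$ and $Q_2 = 0$.
\end{proof}

\section{Examples}
\label{sec_ex}

We now give trace data over $\bbQ$ for torsion points that are not divisible by two. In this section, $\omega := \sqrt{d}$, $F := \bbQ(\omega)$, and a bar denotes conjugation in $F$.

Let $E$ be given by $y^2 = x(x^2 + c_2x + c_4)$. Doubling sends a point $(x,y)$ to a point with first coordinate $((x^2 - c_4)/2y)^2$, which suffices to check the orders stated below.

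Let $Q = (x_Q, tx_Q) \in E(F)$, so that $t^2 = x_Q + c_2 + c_4/x_Q$. For $w \in F^*$, put
\begin{equation}
\label{delta}
z := w + \frac{c_4}{x_Qw} - 2t \quad\text{and}\quad \delta := z^2 - 4x_Q \, .
\end{equation}
The line $y = (w-t)x - wx_Q$ passes through $-Q$. It meets $E$ in two further points, whose sum is $Q$ and whose first coordinates are the zeroes of $x^2 - wzx + w^2x_Q$. This polynomial has discriminant $w^2\delta$. Thus, if the norm of $\delta$ lies in $d\,\bbQ^{*2}$ then $K := F(\sqrt\delta)$ is a cyclic quartic field. Either of the two points is then a point $R \in E(K) \setminus E(F)$ such that $\Tr_{K/\bbQ} R = Q + \overline{Q}$.

We always take $Z := Q - \overline{Q}$. Suppose that $d > 3$ is a prime of good reduction. Then $Z$ is non-zero and lies in the kernel of reduction at the ramified prime over $d$. This kernel is torsion-free \cite[Theorem~IV.6.1]{Si}, so $Z$ is of infinite order.

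\begin{ex}
\label{ex10}
The curve $y^2 = x(x^2 - 95x + 2560)$ has the point $(16,144)$ of order five, and hence a subgroup $[10]$ of rational points. The point $(0,0)$ of order two has a trace datum.
\end{ex}

\begin{proof}
Take $d = 41$, $x_Q = 72 + 8\omega$, and $t = 7$. As $Q$ and $\overline{Q}$ lie on the line $y = 7x$, their sum is $(0,0)$. For $w = (58 + 2\omega)/5$, formula~\eqref{delta} gives
$$z = \frac{103 - 11\omega}{20} \, , \qquad \delta = -\frac{243}{200}(205 + 31\omega) \, .$$
One has $205^2 - 41 \cdot 31^2 = 41 \cdot 8^2$.
\end{proof}

\begin{ex}
\label{ex12}
The curve $y^2 = x(x^2 - 183x + 9216)$ has the points $(64,320)$ of order three and $(96,288)$ of order four, which generate a subgroup $[12]$. The point $(96,288)$ has a trace datum.
\end{ex}

\begin{proof}
Take $d = 97$, $x_Q = 44 + 4\omega$, and $t = -23 + 2\omega$. The points $Q$, $\overline{Q}$, and $(96,-288)$ lie on the line $y = -x - 192$. For $w = (-143 + \omega)/4$, one finds
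$$z = -\frac{3731 + 267\omega}{212} \, , \qquad \delta = \frac{125}{22472}(51701 + 5093\omega) \, .$$
One has $51701^2 - 97 \cdot 5093^2 = 97 \cdot 1272^2$.
\end{proof}

\begin{ex}
\label{ex16}
The curve $y^2 = x(x+81)(x+256)$ has the points $(-216,1080)$ of order eight and $(-81,0)$ of order two, which generate a subgroup $[8,2]$. Each of the two points has a trace datum.
\end{ex}

\begin{proof}
For the first point, take $d = 10$, $x_Q = 24 + 84\omega$, and $t = -(35 + 14\omega)/3$. The points $Q$, $\overline{Q}$, and $(-216,-1080)$ lie on the line $y = -13x - 3888$. For $w = (-14 + 4\omega)/3$, one finds
$$z = -56 - 16\omega \, , \qquad \delta = 112(50 + 13\omega) \, ,$$
and $50^2 - 10 \cdot 13^2 = 10 \cdot 9^2$. The first coordinates of $Z$ and $2Z$ are $-135$ and $8649/4840$. So $2Z$ is a non-zero point in the kernel of reduction at $11$, and $Z$ is of infinite order.

For the second point, we translate $x$ so that the curve becomes $y^2 = x(x^2 + 94x - 14175)$ and the point becomes $(0,0)$. Take the prime $d = 2713$ and
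$$x_Q = \frac{15(5287 + 232\omega)}{1369} \, , \qquad t = -\frac{536}{37} \, , \qquad w = \frac{15(7804 + 11\omega)}{11137} \, .$$
As $t \in \bbQ$, we have $Q + \overline{Q} = (0,0)$. Furthermore, $c_4/(x_Qw) = (1676 - 65\omega)/259$, so that
$$z = \frac{511800 - 2630\omega}{11137} \, , \qquad \delta = \frac{1280}{11137^2}(196847141 - 3088464\omega) \, .$$
One has $196847141^2 - 2713 \cdot 3088464^2 = 2713 \cdot 2178079^2$.
\end{proof}

\begin{ex}
\label{extwo}
For $A \cong [8,2]$, as well as for $A \cong [6,2]$, there are an elliptic curve $E$ such that $A \subset E(\bbQ)$ and a trace datum for $0$, such that every point of $A$ is a trace from $E(F)$.
\end{ex}

\begin{proof}
On $y^2 = x(x+81)(x+256)$, take $d = 1009 = 15^2 + 28^2$. The points
$$x = 300 + 12\omega,\ \ y = 29x + 2304 \qquad\text{and}\qquad x = 672 + 24\omega,\ \ y = 40(x+81)$$
have the traces $(-96,480)$ and $(-81,0)$, which generate $[8,2]$.

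The curve $y^2 = x(x+5)(x+32)$ has the point $(4,36)$ of order three. Take $d = 241 = 15^2 + 4^2$. The points
$$x = 94 + 6\omega,\ \ y = 15x \qquad\text{and}\qquad x = 56 + 4\omega,\ \ y = 12(x+5)$$
have the traces $(0,0)$ and $(-5,0)$. Points of odd order are always traces.

Both curves have multiplicative reduction at $5$, so $j(E) \neq 0, 1728$. Lemma~\ref{mestre} provides $K$ and $R$. As $d$ is a prime of good reduction, any of the points above provides $Z$.
\end{proof}

\section{The lists of groups}
\label{sec_list}

We order the invariant factors of a finite abelian group so that each is divisible by the next, and append infinitely many ones.

\begin{lem}
\label{inv}
Let\/ $A \subseteq C$ be finite abelian groups with invariant factors\/ $(n_i)_i$ and\/ $(m_i)_i$. If\/ $C/A \in \calL$ then the\/ $f_i := m_i/n_i$ are integers and\/ $[f_1, f_2, \ldots] \in \calL$.
\end{lem}

\begin{proof}
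If $2C \subseteq A$ then every $f_i$ is $1$ or $2$. In general, there is a subgroup $C' \supseteq A$ of index at most two in $C$ such that $2C' \subseteq A$. Hence, every $f_i$ is $1$ or $2$, except that one of them may be $4$. Their product is at most $16$.
\end{proof}

\begin{proof}[\normalfont\bfseries Proof of Theorem~\ref{main1}]
a) is Corollary~\ref{trans}.\smallskip

\noindent
b) Put $C := B^\vee$ and $A := (B/B_1)^\vee$, and embed $A$ into $E(k)$. We have to show that $C$ is realisable. In case~i), this is Theorem~\ref{elem}.

In case~ii), $C$ is of the form $C(a)$ or $C(a,b)$. Suppose that $a \notin 2A$. Then there is a character $\chi \in B$ of $C$ that vanishes on $2A$, but not at $a$. The character $2\chi$ lies in $B_1 \cap 2B$. It is of order four, since $4\chi(r) = \chi(a) \neq 0$. This is excluded. So $a \in 2A$, and Corollary~\ref{general} applies.

In case~iii), we may assume that $B_1 \cong [4,2,2]$, the other groups being covered by i) and~ii). Then $C = C(0,0,0)$, and Corollary~\ref{general} applies again.\smallskip

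\noindent
c) Apply Lemma~\ref{inv} to $C := \calB(U)^\vee$ and the annihilator $A$ of $\calB_1(U)$. By~a), one has $n_i = 1$ for $i \geq 3$. Hence $C \cong [m_1,m_2] \times [f_3, f_4, \ldots]$, and the last factor is in $\calL$. Conversely, choose a curve $E$ with $j(E) \neq 0, 1728$ and a number field over which it has a subgroup $[m,n]$ of rational points, and use b.iii).
\end{proof}

By Mazur's theorem~\cite{Ma}, the torsion groups of elliptic curves over $\bbQ$ are the $15$ subgroups of
\begin{equation}
\label{mazur}
[8,2], \quad [12], \quad [6,2], \quad [10], \quad [9], \quad [7] \, .
\end{equation}
Each of them occurs for infinitely many $j$-invariants. The six groups in \eqref{mazur} are maximal in the sense of Section~\ref{sec_con}.

\begin{proof}[\normalfont\bfseries Proof of Theorem~\ref{main2}]
a) By Corollary~\ref{trans}, $\calB(U)/\calB_1(U)$ embeds into one of the groups~\eqref{mazur}. By Lemma~\ref{inv}, $\calB(U)$ embeds into a group that is obtained from this one by multiplying four distinct invariant factors by $2,2,2,2$, or three distinct ones by $4,2,2$. This produces the table.\smallskip

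\noindent
b) The numbers of subgroups with odd part $0$, $[3]$, $[5]$, $[7]$, and $[9]$ are $51$, $25$, $15$, $8$, and $8$, respectively. Let $C = [m_1, m_2, \ldots]$ be one of these $107$ groups, other than $[32,4,2]$ and $[16,8,2]$.

According to the odd part of $C$, let $[n_1, n_2, \ldots]$ be $[8,2]$, $[12]$, $[10]$, $[7]$, or $[9]$. For the two groups $C = [12,4,4]$ and $C = [6,2,2,2,2,2]$, take $[6,2]$ instead. In the $i$-th cyclic factor of $C$, let $A_i$ be the subgroup of order $\gcd(m_i,n_i)$ and $f_i$ its index. Put $A := A_1 \times A_2$. One reads from the table that $C/A = [f_1, f_2, \ldots] \in \calL$. We shall embed $A$ into some $E(\bbQ)$ in such a way that $C$ is realisable.\smallskip

\noindent
{\em First case:} No $f_i$ is equal to $4$. Then Theorem~\ref{elem} applies.\smallskip

\noindent
{\em Second case:} $f_i = 4$ and $n_i$ is odd. Then $C$ is of the form $C(0)$, $C(0,b)$, or $C(0,b_1,b_2)$. We may take $b_2 = 0$, and Corollary~\ref{general} applies, unless $n_2 = 2$ and $f_1 = f_2 = 2$. In the latter event, $C$ is $[16,4,4]$ or $[12,4,4]$, and $A$ is $[8,2]$ or $[6,2]$. Then use Example~\ref{extwo} and Theorem~\ref{four}.ii). Note that $Q_1 \notin A$, as $b_1 \notin 2A$.\smallskip

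\noindent
{\em Third case:} $f_i = 4$ and $n_i$ is even. Then $A_i$ is the whole of $[10]$, of $[12]$, or of one of the two factors of $[8,2]$. Thus, $C$ is of the form $C(a)$, $C(a,b)$, or $C(a,b_1,b_2)$, where $a$ may be taken to be any generator of the $2$-primary part of $A_i$. Examples~\ref{ex10}, \ref{ex12}, and~\ref{ex16} provide an embedding of $A$ for which $a$ has a trace datum $(K,R,Z)$. Theorem~\ref{four}.i) settles the first two forms.

For the third form, $C$ is one of $[40,2,2]$, $[48,2,2]$, $[32,2,2,2]$, and $[8,8,2,2]$, the only other possibilities being the two excluded groups. Here, $A$ is maximal and $b_1 = b_2 = 0$. Apply Theorem~\ref{four}.ii) with $Q_1 = Z$ and $Q_2 = 0$.
\end{proof}

\begin{proof}[\normalfont\bfseries Proof of Corollary~\ref{maincor}]
i) follows from Theorem~\ref{main2}, applied to the cyclic subgroups. ii) follows from Corollary~\ref{trans}, Mazur's theorem, and Theorem~\ref{main1}.b.iii).
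\end{proof}

\subsubsection*{The two remaining groups.}

\begin{prop}
\label{last}
The group\/ $[32,4,2]$ occurs as\/ $\calB(U)$ over\/ $\bbQ$ if and only if there are an elliptic curve\/ $E$ over\/ $\bbQ$ with torsion group\/ $A \cong [8,2]$ and a cyclic quartic field\/ $K$ with quadratic subfield\/ $F$, such that
\begin{itemize}
\item[$\bullet$] every point of\/ $A$ is a trace from\/ $E(F)$, and
\item[$\bullet$] some\/ $a \in A \setminus 2A$ of order eight is a trace from\/ $E(K)$.
\end{itemize}
The same holds for\/ $[16,8,2]$, with\/ $a \in A \setminus 2A$ of order at most four.
\end{prop}

\begin{proof}
For $A \cong [8,2]$, the group $C = C(a,b_1,b_2)$ is of order $256$. It can be generated by three elements if and only if $a$, $b_1$, and $b_2$ generate $A$. In that case, $4C = 2A + \bbZ a$. By Lemma~\ref{inv}, $C$ is then $[32,4,2]$, $[16,8,2]$, or $[16,4,4]$. These three cases correspond to $a$ being of order eight, of smaller order and outside $2A$, or in $2A$.

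Suppose that the conditions hold, and let $a = \Tr_{K/\bbQ} R$. As $a \notin 2E(\bbQ)$, we have $R \notin E(F)$ and $Q := \Tr_{K/F} R \notin A$. Torsion groups of elliptic curves over quadratic fields are of order at most $24$ \cite{KM,Kam}. So $Q$ is of infinite order, and $(K,R,Q - \sigma Q)$ is a trace datum. Apply Theorem~\ref{four}.ii) to generators $b_1, b_2$ of $A$.

Conversely, let $\calB(U)$ be one of the two groups. Both $\calB_1(U)$ and $\calB(U)/\calB_1(U)$ are of order at most $16$. Hence, $D$ is non-singular, $A \cong [8,2]$, and $\calB_1(U) \cong [4,2,2]$. Only one conjugacy class of subgroups of $W$ has this algebraic Brauer group \cite[Remark~4.7.i)]{JS1}. So we may assume that $G$ acts on $L$ via $\langle\sigma\rangle = \Gal(K/\bbQ)$.

Let $\pi\colon E \to J(D)$ be as in the proof of Corollary~\ref{trans}, and put $N := M/\pi(TE)$. Then $N_G = M_G$, and $N$ embeds into $L \times M_G$. Thus, $G$ acts on $N$ via $\langle\sigma\rangle$, too. Choosing lifts $r_1$, $q_1$, and $q_2$, we find that $N \cong N(a,b_1,b_2)$, for certain $a,b_1,b_2 \in A$. The images of these lifts under $\pi_M$ have the required traces.
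\end{proof}

\begin{rem}
On the curve $y^2 = x(x+81)(x+256)$, Examples~\ref{ex16} and~\ref{extwo} fulfil the two conditions separately, but with different quadratic fields. We do not know a curve on which they hold for the same field.
\end{rem}

\end{document}
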